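# The step-down half-normal plot test controls the family-wise error rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an unreplicated factorial experiment the noise level must be estimated from the very contrasts that are being tested. The half-normal plot test of Daniel (1959) divides the absolute contrasts by one of their order statistics and examines the ratios from the largest downwards. With the critical values of Zahn (1975), each step is calibrated as if the contrasts already rejected were absent. The closure principle does not apply to these values, and strong control of the family-wise error rate has been proved only for larger ones. We prove strong control with Zahn's values, for every number of contrasts, every choice of the order statistic and every level. The bound remains true when sign errors are counted, and no critical value can be lowered. The proof combines a hazard rate comparison with a new monotonicity property of ratios of order statistics. It also covers exponential statistics, such as periodogram ordinates.

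## 1. Introduction

Consider an experiment that yields independent estimates $\hat\beta_i\sim N(\beta_i,\sigma^2)$ of $n$ effects, but no separate estimate of $\sigma^2$. For example, a single replicate of a $2^4$ factorial design gives $n=15$ orthogonal contrasts and leaves no degrees of freedom for error. We wish to test the hypotheses $\beta_i=0$, $i=1,\dots,n$. An effect with $\beta_i\neq0$ is called *active*. A procedure *strongly controls* the family-wise error rate (FWER) at level $\alpha$ if the probability of rejecting at least one true hypothesis is at most $\alpha$, whatever the number and sizes of the active effects.

Let $X_i=|\hat\beta_i|/\sigma$, with order statistics $X_{(1)}\le\dots\le X_{(n)}$. Daniel (1959) introduced the half-normal plot for such data, together with a test based on the observable ratios
$$X_{(j)}/X_{(\nu)},\qquad j=n,n-1,\dots,\nu+1 .$$
Here $\nu$ is fixed in advance. Daniel took $\nu\approx0.683n$, and the median is another natural choice. The ratios are compared with critical values in turn, and testing stops at the first one that is not significant. Hamada and Balakrishnan (1998) review the many methods that followed.

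Section 1.1 describes two ways of choosing the critical values and explains why only the more conservative one has been justified. Section 1.2 summarizes the results.

### 1.1. Choosing the critical values

Let $\xi_1,\xi_2,\dots$ be independent and identically distributed (iid) with the null distribution, and let $\xi_{(i):j}$ be the $i$th smallest of $\xi_1,\dots,\xi_j$. Fix $\alpha\in(0,1)$.

The first choice comes from the closure principle of Marcus, Peritz and Gabriel (1976). Define $b_j$ by
$$\mathbb P\big(\xi_{(j):j}>b_j\,\xi_{(\nu):n}\big)=\alpha . \tag{1}$$
Making a contrast active increases $X_{(\nu)}$ stochastically. The largest of $j$ null contrasts therefore exceeds $b_jX_{(\nu)}$ with probability at most $\alpha$, and strong control follows. This is the approach of Voss (1988), extended to adaptive denominators by Voss and Wang (2006a). Its drawback is that the denominator in (1) always comes from $n$ null contrasts, even after several have been found to be active.

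The second choice, due to Zahn (1975), removes the rejected contrasts from the reference sample. Put
$$T_j=\frac{\xi_{(j):j}}{\xi_{(\nu):j}},\qquad\text{and define } c_j \text{ by }\quad \mathbb P(T_j>c_j)=\alpha . \tag{2}$$
Venter and Steel (1998) and Ye, Hamada and Wu (2001) calibrate their step-down tests in the same way, with other denominators. The values $c_j$ give exact level $\alpha$ when more than $\nu$ effects are zero and the rest are infinite. Strong control with such sharper critical values is a long-standing open problem; see the discussion in Voss and Wang (2006b). Wu and Wang (2007) obtained strong control for step-up tests, with critical values constructed for that purpose.

The difficulty lies with effects of moderate size. If such a contrast falls among the $\nu$ smallest, it lowers the denominator, which favors a false rejection. If it falls below the largest null contrast, it raises the rank and hence the critical value of that contrast, which works against a false rejection. A proof has to weigh these two influences against each other.

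### 1.2. Contributions

Our main statistical result, Theorem 3.2, is that the test with critical values (2) strongly controls the FWER for all $n$, $\nu$ and $\alpha$. Corollary 3.5 shows that the signs of the rejected effects can be reported at no further cost. In Section 4 we show that these are the smallest valid critical values, and that the gain over (1) persists as $n\to\infty$. We also show that calibration as in (2) can fail when the denominator changes between steps.

Our main probabilistic result, Theorem 3.1, concerns null samples only. By construction, the tests $\{T_j>c_j\}$ all have the same level. We prove that, given that the denominator exceeds a fixed threshold, their conditional levels decrease with $j$.

To connect the two results, we represent an active contrast as a null lifetime whose clock starts late. Late starts reduce the hazard rate of the denominator. Theorem 3.1 then shows that no late start increases a suitable bound on the error probability.

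## 2. The step-down test

We work with a general null density $f$ on $(0,\infty)$. Let $h$ be its hazard rate and $H(s)=\int_0^s h$, so that $f=he^{-H}$.

**Assumption 1.** The function $h$ is positive and twice continuously differentiable. Its elasticity $\eta(s)=s\,h'(s)/h(s)$ is nonnegative, nondecreasing and concave on $(0,\infty)$.

In particular, $h$ is nondecreasing and $H$ maps $(0,\infty)$ increasingly onto itself.

**Assumption 2.** The statistics $X_1,\dots,X_n$ are independent. The density of $X_i$ is $L_if$ with $L_i$ nondecreasing, and $L_i\equiv1$ if the $i$th null hypothesis is true.

**Proposition 2.1.** *The half-normal distribution satisfies Assumption 1.*

The proof is in the Appendix. In the normal model of Section 1 we have
$$L_i(x)=e^{-\theta_i^2/2}\cosh(\theta_ix),\qquad \theta_i=|\beta_i|/\sigma, \tag{3}$$
so both assumptions hold. The exponential distribution has $\eta\equiv0$. The assumptions therefore also cover independent chi-square statistics with two degrees of freedom, against noncentral alternatives or alternatives with a larger scale.

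**Algorithm 2.2.** Fix $1\le\nu<n$ and $\alpha\in(0,1)$.

1. Compute $c_{\nu+1},\dots,c_n$ from (2), with the $\xi_i$ drawn from $f$. Set $j=n$.
2. If $X_{(j)}\le c_jX_{(\nu)}$, stop. Otherwise reject the hypothesis belonging to $X_{(j)}$.
3. If $j=\nu+1$, stop. Otherwise decrease $j$ by one and return to step 2.

Only ratios are used, so the $X_i$ need only be observed up to a common unknown factor.

The law of $T_j$ is continuous and gives positive mass to every open subinterval of $(1,\infty)$. Hence $c_j>1$ is uniquely defined. Adding an observation cannot lower the maximum or raise the $\nu$th smallest value. Thus $T_{j+1}\ge T_j$, and
$$c_{\nu+1}\le c_{\nu+2}\le\dots\le c_n. \tag{4}$$

## 3. Main theorem and proof

The variables $H(\xi_i)$ are iid $Exp(1)$. Let $\tau_j=H(\xi_{(\nu):j})$ be the denominator of $T_j$ on this scale, and define
$$V_j(t)=\mathbb P(T_j>c_j\mid \tau_j>t),\qquad j>\nu,\quad t\ge0 .$$
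By (2), $V_j(0)=\alpha$ for every $j$.

**Theorem 3.1.** *Under Assumption 1, $V_{j+1}(t)\le V_j(t)$ for all $j>\nu$ and all $t\ge0$.*

The proof is given in Section 3.1. We first derive error control from it.

For $z>0$ and $c>1$, write
$$\Delta(z,c)=H(cs)-H(s),\qquad\text{where } s=H^{-1}(z).$$
This is increasing in $z$ because $h$ is nondecreasing. Given $\tau_j=z$, the excesses over $z$ of the $j-\nu$ largest values $H(\xi_i)$ form an iid $Exp(1)$ sample. Therefore
$$\psi_j(z):=\mathbb P(T_j>c_j\mid\tau_j=z)=1-\big(1-e^{-\Delta(z,c_j)}\big)^{j-\nu}, \tag{5}$$
which is decreasing in $z$. Let $\lambda_j$ be the hazard rate of $\tau_j$. Since $V_j(t)=\mathbb E[\psi_j(\tau_j)\mid\tau_j>t]$, we have
$$V_j\le\psi_j,\qquad V_j'=-\lambda_j(\psi_j-V_j),\qquad V_j\le\alpha . \tag{6}$$

**Theorem 3.2.** *Under Assumptions 1 and 2, the FWER of Algorithm 2.2 is at most $\alpha$.*

*Proof.* **Step 1: late starts.** The density of $Z_i=H(X_i)$ is $\ell_i(z)e^{-z}$, where $\ell_i=L_i\circ H^{-1}$ is nondecreasing and may be taken right-continuous. Let $A_i$ have law $e^{-a}\,d\ell_i(a)$ on $[0,\infty)$, including an atom of mass $\ell_i(0+)$ at zero. For $z>0$,
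$$\int_{[0,z]}e^{-(z-a)}e^{-a}\,d\ell_i(a)=\ell_i(z)e^{-z}.$$
This shows that the law has total mass one, and that we may take
$$Z_i=A_i+E_i, \tag{7}$$
where $E_i\sim Exp(1)$ and all $2n$ variables are independent. (This is Khinchin's representation of a monotone density, applied to $e^{-Z_i}$.) For a true null hypothesis, $A_i=0$.

Condition on $A_i=a_i$, $i=1,\dots,n$. It suffices to prove that, for all $a_1,\dots,a_n\ge0$,
$$\mathbb P(\text{some } i \text{ with } a_i=0 \text{ is rejected})\le\alpha. \tag{8}$$
Relabel so that $a_1\le\dots\le a_n$, and put $a_{n+1}=\infty$.

**Step 2: reduction to a single test.** Define
$$\tau=H(X_{(\nu)}),\qquad J(t)=\#\{i:a_i\le t\},\qquad I=\{i:a_i\le\tau\}.$$
The set $I$ contains every $i$ with $a_i=0$. Since $a_i\le Z_i$, it also contains the indices of the $\nu$ smallest statistics.

Suppose that some $i$ with $a_i=0$ is rejected. Its rank exceeds $\nu$, so $|I|=J(\tau)>\nu$. Because the procedure steps down, the hypothesis belonging to $M=\max_{i\in I}X_i$ is also rejected. The rank of $M$ among all $n$ statistics is at least $|I|$. By (4), $M>c_{J(\tau)}X_{(\nu)}$.

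Now condition on $\tau=t$ and on the indices of the $\nu$ smallest statistics. The other $Z_i$ are then independent, each conditioned to exceed $t$. Exactly $J(t)-\nu$ of them have $a_i\le t$, and for these $Z_i-t\sim Exp(1)$. If $J(t)>\nu$, the conditional probability of $M>c_{J(t)}X_{(\nu)}$ is thus $\psi_{J(t)}(t)$.

Let $S$ and $\lambda$ be the survival function and hazard rate of $\tau$. We have shown that the left side of (8) is at most
$$\sum_{j=\nu+1}^n\int_{a_j}^{a_{j+1}}S(t)\lambda(t)\psi_j(t)\,dt. \tag{9}$$

**Step 3: a hazard rate comparison.** We claim that
$$\lambda(t)\le\lambda_j(t)\qquad\text{for } j>\nu \text{ and } a_j<t<a_{j+1}. \tag{10}$$
For such $t$, the count $N=\#\{i:Z_i\le t\}$ is a sum of $j$ independent Bernoulli variables with odds $o_i=e^{t-a_i}-1$. Hence $\mathbb P(N=r)$ is proportional to the elementary symmetric polynomial $p_r=p_r(o_1,\dots,o_j)$.

The density of $\tau$ at $t$ is $(j-\nu+1)\mathbb P(N=\nu-1)$, and $S(t)=\mathbb P(N\le\nu-1)$. Consequently,
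$$\lambda(t)=(j-\nu+1)\Big/\sum_{r=0}^{\nu-1}\frac{p_r}{p_{\nu-1}} .$$

Write $p_r=\tilde p_r+o_i\tilde p_{r-1}$, where the tilde means that $o_i$ is omitted and $\tilde p_{-1}=0$. The derivative of $p_r/p_{r-1}$ in $o_i$ has the sign of $\tilde p_{r-1}^{\,2}-\tilde p_r\tilde p_{r-2}$. This is nonnegative by Newton's inequalities. So $\lambda(t)$ is nondecreasing in each $o_i$. Raising all $j$ odds to $e^t-1$ turns it into $\lambda_j(t)$, which proves (10).

**Step 4: telescoping.** On $(a_j,a_{j+1})$, relations (6) and (10) give
$$-(SV_j)'=S\lambda V_j+S\lambda_j(\psi_j-V_j)\ \ge\ S\lambda\psi_j .$$
The sum (9) is therefore at most
$$\sum_{j=\nu+1}^n\Big\{S(a_j)V_j(a_j)-S(a_{j+1})V_j(a_{j+1})\Big\},$$
where the product at $a_{n+1}=\infty$ is zero. By Theorem 3.1, $V_j(a_{j+1})\ge V_{j+1}(a_{j+1})$ for $j<n$. Hence this sum is at most $S(a_{\nu+1})V_{\nu+1}(a_{\nu+1})$, which is at most $\alpha$ by (6). This proves (8). $\square$

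### 3.1. Proof of Theorem 3.1

We shall let the sample size vary continuously. Increasing it raises the numerator of $T_j$ and lowers the denominator, and the critical value must rise to compensate. We show that each of the two changes needs less compensation after conditioning on $\tau_j>t$.

The first lemma handles the denominator. It is a weighted version of the classical fact that left truncation reduces the variance of a log-concave distribution (see Karlin, 1982).

**Lemma 3.3.** *Let $\tau$ have a positive, differentiable, log-concave density $g$ on $(0,\infty)$. Let $w$ be positive, log-concave and integrable on $(0,\infty)$, and put $W(z)=\int_0^zw$. Then*
$$K(t)=\frac{\operatorname{Cov}\big(W(\tau),\tau\mid\tau>t\big)}{\mathbb E\big[w(\tau)\mid\tau>t\big]}$$
*is nonincreasing on $[0,\infty)$.*

*Proof.* The function $K$ is continuous on $[0,\infty)$, so it suffices to show that $K'(t)\le0$ for $t>0$. Let $Y$ have the law of $\tau-t$ given $\tau>t$. Put $m=\mathbb EY$ and $\Psi(y)=W(t+y)-W(t)$.

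Write $K=P/Q$, where
$$P(t)=\int_t^\infty zWg-\frac{\int_t^\infty Wg\,\int_t^\infty zg}{\int_t^\infty g},\qquad Q(t)=\int_t^\infty wg .$$
Differentiation gives $P'(t)=-g(t)\,m\,\mathbb E\Psi(Y)$ and $Q'(t)=-g(t)w(t)$. Thus $K'(t)\le0$ is equivalent to
$$w(t)\operatorname{Cov}(\Psi(Y),Y)\le m\;\mathbb E\Psi(Y)\;\mathbb Ew(t+Y). \tag{11}$$

Let $\pi$ be the density of $Y$, which is log-concave. Let $Y'$ be an independent copy of $Y$, and let $Y^*$ have the size-biased density $y\pi(y)/m$. The ratio of the density of $Y+Y'$ to that of $Y^*$ is
$$m\int_0^1\frac{\pi(\theta y)\,\pi((1-\theta)y)}{\pi(y)}\,d\theta .$$
With $\rho=(\log\pi)'$, the logarithmic derivative of the integrand in $y$ is
$$\theta\rho(\theta y)+(1-\theta)\rho((1-\theta)y)-\rho(y).$$
This is nonnegative because $\rho$ is nonincreasing. So $Y^*$ is smaller than $Y+Y'$ in likelihood ratio order, and hence in the usual stochastic order. As $\Psi$ is increasing,
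$$\operatorname{Cov}(\Psi(Y),Y)=m\big\{\mathbb E\Psi(Y^*)-\mathbb E\Psi(Y)\big\}\le m\,\mathbb E\int_0^{Y'}w(t+Y+x)\,dx .$$

Log-concavity of $w$ gives $w(t)\,w(t+Y+x)\le w(t+Y)\,w(t+x)$. Multiplying the last display by $w(t)$ and using the independence of $Y$ and $Y'$ yields (11). $\square$

The second lemma collects what we need from Assumption 1. Subscripts on $\Delta$ denote partial derivatives.

**Lemma 3.4.** *Under Assumption 1, for fixed $c>1$, the following hold as functions of $z>0$.*

(i) *$\Delta$ is convex, and both $\Delta_z$ and $\Delta$ are positive and log-concave.*

(ii) *$\Delta_z/\Delta_c$ is nonincreasing.*

(iii) *$\Delta/\Delta_c$ is nonincreasing.*

*Moreover, $\sup_{x>0}xf(x)<\infty$.*

*Proof.* Let $s=H^{-1}(z)$ and $G(s)=c\,h(cs)/h(s)$, so that $G\ge c$. Then
$$\Delta_z=G(s)-1,\qquad \Delta_c=s\,h(cs).$$

(i) We have
$$(\log G)'(s)=\frac{\eta(cs)-\eta(s)}{s}=\int_1^c\eta'(\theta s)\,d\theta\ \ge0 .$$
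So $G$ is nondecreasing and $\Delta$ is convex. Next,
$$\partial_z\log\Delta_z=\frac{G(s)}{G(s)-1}\cdot\frac1{h(s)}\cdot\int_1^c\eta'(\theta s)\,d\theta .$$
All three factors are nonnegative and nonincreasing, the last because $\eta$ is concave. Hence $\Delta_z$ is log-concave. Since $\Delta(0+,c)=0$,
$$\frac{\Delta(z,c)}{\Delta_z(z,c)}=\int_0^z\frac{\Delta_z(z-x,c)}{\Delta_z(z,c)}\,dx .$$
The integrand is nondecreasing in $z$, so $\Delta$ is log-concave too.

(ii) Put $q(x)=xh(x)$. Then $(1/q)'(x)=-(1+\eta(x))/(xq(x))$, and therefore
$$\frac{\Delta_z}{\Delta_c}=\frac c{q(s)}-\frac c{q(cs)}=c\int_1^c\frac{1+\eta(\theta s)}{\theta s}\cdot\frac1{h(\theta s)}\,\frac{d\theta}\theta .$$
Because $1+\eta$ is positive and concave, $(1+\eta(x))/x$ is nonincreasing. So is $1/h$, and (ii) follows.

(iii) We have
$$\frac{\Delta}{\Delta_c}=\int_1^c\frac{h(\theta s)}{h(cs)}\,d\theta .$$
The logarithmic derivative of the integrand in $s$ is $\{\eta(\theta s)-\eta(cs)\}/s\le0$.

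For the last assertion, monotonicity of $\eta$ gives $h(\theta x)\ge\theta^{\eta(x)}h(x)$ for $0<\theta<1$. Integrating over $\theta$ gives $xh(x)\le(1+\eta(x))H(x)$. Now $\eta$ grows at most linearly, and $x\le1+H(x)/h(1)$. Hence, for some constant $C$,
$$xf(x)\le C\,(1+H(x))\,H(x)\,e^{-H(x)},$$
which is bounded. $\square$

*Proof of Theorem 3.1.* For real $d\ge1$, let $g_d$ be the density on $(0,\infty)$ proportional to
$$(1-e^{-z})^{\nu-1}e^{-(d+1)z}.$$
It is log-concave, and for integer $d$ it is the density of $\tau_{\nu+d}$. Write $\mathbb E_t$ and $\operatorname{Cov}_t$ for moments of $\tau\sim g_d$ given $\tau>t$. Define
$$k=1-e^{-\Delta(z,c)},\qquad \psi=1-k^d,\qquad V(t,d,c)=\mathbb E_t\,\psi(\tau).$$
The partial derivatives of $\psi$ give three positive functions of $z$:
$$
\begin{aligned}
w&=-\partial_z\psi=d\,k^{d-1}e^{-\Delta}\Delta_z,\\
u&=-\partial_c\psi=d\,k^{d-1}e^{-\Delta}\Delta_c,\\
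v&=\partial_d\psi=-k^d\log k .
\end{aligned}
$$

For $(d,c)$ in a compact subset of $[1,\infty)\times(1,\infty)$, we have $g_d+|\partial_dg_d|\le C(1+z)e^{-2z}$ and $v\le1$. By Lemma 3.4, also $u\le d\,e^z\,sf(cs)\le Ce^z$. So $V$ is continuously differentiable in $(d,c)$, with
$$\partial_cV=-\mathbb E_tu,\qquad \partial_dV=\operatorname{Cov}_t(1-\psi,\tau)+\mathbb E_tv .$$

As $c$ runs over $(1,\infty)$, $V(0,d,c)$ decreases strictly from $1$ to $0$. Let $c(d)$ solve $V(0,d,c(d))=\alpha$. This function is continuous on $[1,\infty)$, and differentiable on $(1,\infty)$ by the implicit function theorem. By (5), for integer $d$ we have $c(d)=c_{\nu+d}$ and $V(t,d,c(d))=V_{\nu+d}(t)$.

Fix $d>1$, set $c=c(d)$, and put
$$R(t)=\frac{\partial_dV}{\mathbb E_tu}
=\frac{\operatorname{Cov}_t(1-\psi,\tau)}{\mathbb E_tw}\cdot\frac{\mathbb E_tw}{\mathbb E_tu}+\frac{\mathbb E_tv}{\mathbb E_tu}. \tag{12}$$
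Then $c'(d)=R(0)$. The derivative of $V(t,d,c(d))$ with respect to $d$ is therefore
$$\{R(t)-R(0)\}\,\mathbb E_tu .$$
The three ratios in (12) are nonnegative. It remains to show that each is nonincreasing in $t$.

*The first ratio.* We have $1-\psi(z)=\int_0^zw$, so $w$ is integrable. Also,
$$\log w=\log d+(d-1)\log k-\Delta+\log\Delta_z .$$
The last two terms are concave in $z$ by Lemma 3.4(i). So is $\log k$, because
$$\partial_z\log k=\frac{\Delta_z}{\Delta}\cdot\frac{\Delta}{e^\Delta-1}$$
is a product of positive nonincreasing functions. Thus $w$ is log-concave, and Lemma 3.3 applies.

*The second ratio.* This is the mean of $w/u$ under the law on $(t,\infty)$ with density proportional to $ug_d$. By Lemma 3.4(ii), $w/u=\Delta_z/\Delta_c$ is nonincreasing in $z$. Its mean is therefore nonincreasing in $t$.

*The third ratio.* For the same reason, it suffices to show that $v/u$ is nonincreasing in $z$. We have
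$$\frac vu=\frac1d\cdot\frac{\Lambda(\Delta)}{\Delta}\cdot\frac{\Delta}{\Delta_c},$$
where
$$\Lambda(x)=-(e^x-1)\log(1-e^{-x})=\sum_{i\ge1}\frac{1-e^{-ix}}{i(i+1)} .$$
The series shows that $\Lambda$ is concave with $\Lambda(0+)=0$. Hence $\Lambda(x)/x$ is nonincreasing. Since $\Delta$ increases with $z$, Lemma 3.4(iii) gives the claim.

So $R(t)\le R(0)$, and $V(t,d,c(d))$ is nonincreasing in $d\ge1$. Taking integer values of $d$ proves the theorem. $\square$

### 3.2. A result for directional errors

An experimenter who declares an effect active will normally also report its sign. For step-down tests with independent test statistics, Shaffer (1980) gave conditions under which this does not raise the error rate; see also Finner (1999). Here the ratios share a denominator computed from the same contrasts, but the representation (7) gives a short proof.

**Corollary 3.5.** *In the normal model of Section 1, apply Algorithm 2.2 and report $\operatorname{sign}(\hat\beta_i)$ for each rejected hypothesis. Then, for all $\beta\in\mathbb R^n$ and $\sigma>0$,*
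$$\mathbb P\big(\text{some rejected } i \text{ has } \beta_i\hat\beta_i\le0\big)\le\alpha .$$

*Proof.* Let $\varphi$ be the standard normal density, and suppose $\beta_i\ne0$. By (3) and (7), the sub-density of $X_i$ on the event $\{A_i=0\}$ is $2e^{-\theta_i^2/2}\varphi(x)$. In the normal model, its sub-density on the event that $\hat\beta_i$ has the wrong sign is
$$\varphi(x+\theta_i)=\tfrac12e^{-\theta_ix}\cdot2e^{-\theta_i^2/2}\varphi(x).$$

We may therefore generate the signs as follows, independently over $i$. If $A_i=0$, assign the wrong sign with probability $\frac12e^{-\theta_iX_i}$. In all other cases assign the correct sign. This reproduces the law of $\hat\beta_i$.

In this construction, every index with $\beta_i\hat\beta_i\le0$ has $A_i=0$. The result follows from (8) and Proposition 2.1. $\square$

## 4. Optimality of the critical values

Throughout this section we consider the normal model, and $F$ denotes the half-normal distribution function.

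**Proposition 4.1.**

(i) *If Algorithm 2.2 strongly controls the FWER at level $\alpha$ when run with finite constants $c_{\nu+1}',\dots,c_n'$, then $c_j'\ge c_j$ for every $j$.*

(ii) *The values (1) satisfy $b_n=c_n$, and $b_j>c_j$ for $\nu<j<n$.*

(iii) *If $n\to\infty$ with $\nu/n\to p$ and $j/n\to\gamma$, where $0<p<\gamma\le1$, then*
$$\frac{b_j}{c_j}\to\frac{F^{-1}(p/\gamma)}{F^{-1}(p)} .$$

*Proof.* (i) Take $j$ zero effects and let the other $n-j$ tend to infinity. With probability tending to one, the active contrasts occupy the top ranks and are all rejected. The FWER then tends to $\mathbb P(T_j>c_j')$, which exceeds $\alpha$ if $c_j'<c_j$.

(ii) The definitions agree for $j=n$. For $j<n$ we have $\xi_{(\nu):n}\le\xi_{(\nu):j}$, and the event
$$\{c_j\,\xi_{(\nu):n}<\xi_{(j):j}<c_j\,\xi_{(\nu):j}\}$$
is nonempty and open. Hence $\mathbb P(\xi_{(j):j}>c_j\xi_{(\nu):n})>\alpha$.

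(iii) In probability, $\xi_{(j):j}/\sqrt{2\log n}\to1$, $\xi_{(\nu):j}\to F^{-1}(p/\gamma)$ and $\xi_{(\nu):n}\to F^{-1}(p)$. The quantiles of the two normalized ratios converge to the corresponding constants. $\square$

For example, suppose the median is the denominator and a quarter of the contrasts have been rejected. Then $p=1/2$ and $\gamma=3/4$, and $b_j$ is asymptotically about $1.43$ times $c_j$.

The next result shows that Theorem 3.2 is not a consequence of the calibration alone.

**Proposition 4.2.** *Consider the step-down test that uses $X_{(n)}/X_{(r)}$ at its first step, with $r=\lceil n/2\rceil$, and $X_{(n-1)}/X_{(1)}$ at its second. Calibrate the two steps at level $\alpha$ on null samples of sizes $n$ and $n-1$. For every $\alpha\in(0,1)$ and all sufficiently large $n$, this test does not strongly control the FWER.*

*Proof.* Let $c'$ and $c$ be the first and second critical values, and put $N=n-1$. As in Proposition 4.1(iii), $c'=O(\sqrt{\log n})$. Since $N\xi_{(1):N}$ is bounded in probability and $\xi_{(N):N}\to\infty$, we have $c/N\to\infty$. Fix $n\ge4$ so large that
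$$c'<N<c\qquad\text{and}\qquad \kappa:=(n-r)/c'^{\,2}>8 .$$

Take one active effect of standardized size $\theta$, with statistic $y$. Let $x$ be the vector of the $N$ null statistics. The event $B=\{x_{(N)}>c\,x_{(1)}\}$ has probability $\alpha$. On $B$ there is a false rejection unless the first step fails to reject.

Failure at the first step forces at least $n-r$ null statistics to be at least $y/c'$. It is therefore contained in $D=\{\|x\|^2\ge\kappa y^2\}$. In the space of signed standardized contrasts, $D$ has distance $\theta\sqrt{\kappa/(1+\kappa)}$ from the mean. As $\theta\to\infty$,
$$\mathbb P(D)\le\exp\Big\{-\frac{\theta^2}{2}\cdot\frac{\kappa}{1+\kappa}+o(\theta^2)\Big\}.$$

Next consider the open cone
$$U=\{y<x_{(N)},\ \ c'x_{(N-1)}<x_{(N)}<c\,x_{(1)}\}.$$
It is disjoint from $B$, and on $U$ the first step rejects a true hypothesis. It contains the ray through $x=(1/N,\dots,1/N,1)$, $y=1/2$, on which $\|x\|^2\le8y^2$. For large $\theta$, it also contains a unit ball around the point of this ray nearest to the mean. Hence
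$$\mathbb P(U)\ge\exp\Big\{-\frac{\theta^2}{2}\cdot\frac89+o(\theta^2)\Big\}.$$

The FWER is at least $\alpha-\mathbb P(D)+\mathbb P(U)$, which exceeds $\alpha$ for large $\theta$. $\square$

## 5. Discussion

Daniel's test may be used with Zahn's critical values at any level, with no assumption on the number or sizes of the active effects. With probability at least $1-\alpha$, every effect it declares active is nonzero and has the reported sign. Effect sparsity matters for the power of the test, but not for its validity. By Proposition 4.1, it rejects every hypothesis that is rejected by any other valid choice of constants in Algorithm 2.2.

The theorem concerns a denominator that is a single fixed order statistic. We have not settled the corresponding question for the regression slope also considered by Zahn (1975), or for the root mean square of the $\nu$ smallest contrasts used by Venter and Steel (1998). For such denominators the conditional rejection probability need not decrease with $X_{(\nu)}$, and Step 4 of the proof of Theorem 3.2 uses this monotonicity. Lenth's pseudo standard error, used by Ye, Hamada and Wu (2001), is not covered either.

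Assumption 1 covers absolute normal contrasts and chi-square statistics with two degrees of freedom. Taking square roots leaves the decisions unchanged, so chi-square statistics with one degree of freedom are included. With more than two degrees of freedom the assumption fails, and Lemma 3.4 would need a replacement.

## Appendix: Proof of Proposition 2.1

The half-normal hazard rate is $h(s)=\varphi(s)/\{1-\Phi(s)\}$, which is positive and smooth and satisfies $h'=h(h-s)$. Let $Y_s$ have density proportional to $\exp(-sy-y^2/2)$ on $(0,\infty)$. Its mean is $m(s)=h(s)-s$, so
$$\eta(s)=s\,m(s)=\mathbb E(sY_s)>0 .$$

The density of $sY_s$ is proportional to $\exp\{-x-x^2/(2s^2)\}$. In likelihood ratio order, this law increases with $s$ and lies below $Exp(1)$. Thus $\eta$ is nondecreasing and $\eta\le1$.

It remains to prove concavity. Let $\kappa_2$ and $\kappa_3$ be the second and third cumulants of $Y=Y_s$. Then $m'=-\kappa_2$ and $m''=\kappa_3$, so
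$$\eta''=s\kappa_3-2\kappa_2 .$$

We use two moment inequalities. First, if $Y$ has a log-concave density on $(0,\infty)$, then the sequence $\mathbb EY^i/i!$, $i=0,1,2,\dots$, is log-concave (Karlin, Proschan and Barlow, 1961). This gives
$$\mathbb EY^2\le2m^2,\qquad m\,\mathbb EY^3\le\tfrac32(\mathbb EY^2)^2 .$$
Second, the density of $Y$ is decreasing. By Khinchin's representation, $Y$ is the product of a uniform variable on $(0,1)$ and an independent positive variable. Hence $\mathbb EY^2\ge\frac43m^2$.

It follows that $\delta=\kappa_2/m^2$ lies in $[1/3,1]$, and that
$$\frac{\kappa_3}{m^3}\le\frac32(1+\delta)^2-3(1+\delta)+2=2\delta-\frac12(3\delta-1)(1-\delta)\le2\delta .$$
So $\kappa_3\le2m\kappa_2$. Therefore $\eta''\le2\kappa_2(\eta-1)\le0$. $\square$
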